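\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\epsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\rmd}{{\rm d}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title{On the Almost Sure Fluctuations of the Extremal and Cluster Level Sets in Branching Brownian Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

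\begin{abstract}
We determine the almost sure behavior, beyond the leading order, of the level sets of the extremal and cluster processes of branching Brownian motion. Hartung, Louidor and Wu~\cite{HLW24} showed that the extremal process almost surely has $C_\star Z e^{\sqrt2 v}(v+o(v))$ points above $-v$, where $Z$ is the limit of the derivative martingale. We expand the term $o(v)$, almost surely, up to an error $O(v^{-1}\log^8 v)$. Its fluctuating part is an explicit integral against a $1$-stable L\'evy process. This turns the convergence in law of Mytnik, Roquejoffre and Ryzhik~\cite{MRR22} into a strong approximation. It yields a functional limit theorem, an integral test for the exact almost sure rate of convergence, and a law of the triple logarithm. For the clusters, we identify the logarithm of the number of points above $-v$ almost surely up to $O(\log v)$, and find the upper and lower envelopes of its fluctuations.
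\end{abstract}

\tableofcontents

\section{Introduction and results}
\subsection{Setup}
This paper concerns the size of the deep level sets of the two point processes which describe the extremes of branching Brownian motion (BBM). We begin with the model and with what is known, in the notation of~\cite{HLW24}.

A BBM starts from one particle at the origin. Particles move as independent standard Brownian motions and split in two at rate $1$. Write $L_t$ for the population at time $t$ and $h_t(x)$ for the height of $x\in L_t$. With $m_t:=\sqrt2t-\frac{3}{2\sqrt2}\log^+t$, set
\begin{equation}
\cE_t:=\sum_{x\in L_t}\delta_{h_t(x)-m_t}\,,\qquad
Z_t:=C_\diamond\sum_{x\in L_t}\big(\sqrt2t-h_t(x)\big)e^{\sqrt2(h_t(x)-\sqrt2t)}\,.
\end{equation}
The top atom of $\cE_t$ converges in law (Bramson~\cite{Bra83}), and $Z_t$ has an almost sure limit $Z\in(0,\infty)$ (Lalley and Sellke~\cite{LS87}). By~\cite{ABBS13,ABK13}, the pair $(\cE_t,Z_t)$ converges in law to $(\cE,Z)$ where, for a suitable choice of $C_\diamond>0$,
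\begin{equation}\label{e:E}
\cE=\sum_{k\ge1}\cC^k(\cdot-u^k)\,.
\end{equation}
Given $Z$, the points $u^k$ form a Poisson process of intensity $Ze^{-\sqrt2u}\rmd u$. The {\em clusters} $\cC^k$ are i.i.d.\ point processes on $(-\infty,0]$, independent of the rest, and their law is denoted by $\nu$. The process $\cE$ is the {\em extremal process}.

The known results on the growth of $\cE$ can all be phrased in terms of
\begin{equation}
\Delta(v):=\frac{\cE([-v,\infty))}{C_\star Ze^{\sqrt2v}}-v\,,\qquad\text{where}\quad C_\star:=\frac1{\sqrt\pi\,C_\diamond}\,.
\end{equation}
Cortines, Hartung and Louidor~\cite{CHL19} proved that $\Delta(v)/v\to0$ in probability. Using PDE methods, Mytnik, Roquejoffre and Ryzhik~\cite{MRR22} found the value of $C_\star$ and showed that, given $Z$, the variable $\Delta(v)-\sqrt2\log v$ converges in law to a $1$-stable limit. A probabilistic proof, with an implicit centering, was given in~\cite{HLW25}. These are statements in law about one level, or about a window of bounded width. The best almost sure statement that we know of is Theorem~1.1 of~\cite{HLW24}:
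\begin{equation}\label{e:HLW1}
\Delta(v)=o(v)\qquad\text{almost surely.}
\end{equation}

For a cluster $\cC\sim\nu$ the relevant quantity is
\begin{equation}
\zeta(v):=v^{-2/3}\big(\sqrt2v-\log\cC([-v,0])\big)\,.
\end{equation}
The exponent $2/3$ was predicted in~\cite{MM20,LMM22}. It was confirmed by Theorem~1.2 of~\cite{HLW24}, which states that
\begin{equation}\label{e:HLW2}
\zeta(v)\underset{v\to\infty}\Longrightarrow\inf_{s>0}\Big(\sqrt2\,Y_s+\frac1{2s}\Big)\,,
\end{equation}
with $Y$ a Bessel-3 process issued from $0$. The proof of Proposition~1.4 there also contains almost sure bounds, which place $\zeta(v)$ between $v^{-\eps}$ and a multiple of $\sqrt{\log\log v}$.

\subsection{Results}
Our main result replaces~\eqref{e:HLW1} by an almost sure expansion whose error tends to zero polynomially fast. Let $\Lambda=(\Lambda_t)_{t\ge0}$ be the spectrally positive $1$-stable L\'evy process with
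\begin{equation}\label{e:Lap}
\bbE e^{-\lambda\Lambda_t}=e^{t\lambda\log\lambda}\,,\qquad\lambda>0\,,
\end{equation}
and let
\begin{equation}
q_s(x):=\frac{x}{\sqrt{2\pi s^3}}\,e^{-x^2/2s}\,,\qquad s>0,\ x\in\bbR\,.
\end{equation}
For $x>0$ this is the density of the time at which a Brownian motion started from $x$ hits $0$. Put $H:=-\int_0^\infty q_s(1)\log q_s(1)\,\rmd s$ and, for $v>0$,
\begin{equation}\label{e:R}
S(v):=\int_0^\infty q_s(v)\,\rmd\Lambda_s\,,\qquad R(v):=S(v)-2\log v-H\,.
\end{equation}
As we check in Subsection~\ref{s:stable}, each $R(v)$ has the law of $\Lambda_1$, and the process $R(a\,\cdot)$ has the law of $R$ for every $a>0$.

\begin{thm}\label{t:main}
There is a constant $c_\star\in\bbR$ and a coupling of $(\cE,Z)$ with $\Lambda$, under which $\Lambda$ is independent of $Z$, such that almost surely as $v\to\infty$,
\begin{equation}\label{e:main}
\frac{\cE([-v,\infty))}{C_\star Ze^{\sqrt2v}}=v+\sqrt2\log v+\frac{R(v)+\log Z+c_\star}{\sqrt2}+O\Big(\frac{\log^8v}{v}\Big)\,.
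\end{equation}
\end{thm}
The constant is $c_\star=\log(C_\star/\sqrt2)+H+\kappa-1$, with $\kappa$ as in Lemma~\ref{l:couple}. We have not tried to optimize the power of the logarithm.

The scale invariance of $R$ immediately gives the following functional version of the stable limit in~\cite{MRR22,HLW25}.
\begin{cor}
As $a\to\infty$, jointly with $Z$ and in the Skorokhod space over $(0,\infty)$,
\[
\big(\Delta(av)-\sqrt2\log(av)\big)_{v>0}\Longrightarrow\Big(\frac{R(v)+\log Z+c_\star}{\sqrt2}\Big)_{v>0}\,.
\]
\end{cor}

Since~\eqref{e:main} holds for all levels at once, it also determines the almost sure envelopes of $\Delta$. These do not depend on the coupling.
\begin{thm}\label{t:env}
Let $\psi:[1,\infty)\to(0,\infty)$ be non-decreasing. Almost surely,
\begin{equation}\label{e:test}
\limsup_{v\to\infty}\frac{|\Delta(v)|}{\psi(v)}=
\begin{cases}0&\text{if }\ \int_1^\infty\frac{\rmd v}{v\psi(v)}<\infty\,,\\[2pt] \infty&\text{otherwise,}\end{cases}
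\end{equation}
and
\begin{equation}\label{e:triple}
\liminf_{v\to\infty}\Big(\Delta(v)-\sqrt2\log v+\frac{\log\log\log v}{\sqrt2}\Big)=\frac{\log Z+c_\star-1}{\sqrt2}\,.
\end{equation}
\end{thm}
Thus $o(v)$ in~\eqref{e:HLW1} can be replaced by $o(\log v\,(\log\log v)^{1+\eps})$, but not by $O(\log v\log\log v)$. Also, although $\Delta(v)/\log v\to\sqrt2$ in probability, almost surely this ratio has limit inferior $\sqrt2$ and limit superior $\infty$.

Next we give the almost sure counterpart of~\eqref{e:HLW2}. It reduces the error in $\log\cC([-v,0])$ from $o(v^{2/3})$ to $O(\log v)$.
\begin{thm}\label{t:cluster}
There is a coupling of $\cC\sim\nu$ with a Bessel-3 process $Y$ issued from $0$, such that almost surely as $v\to\infty$,
\begin{equation}\label{e:cluster}
\log\cC([-v,0])=\sqrt2v-\inf_{s>0}\Big(\sqrt2\,Y_s+\frac{(v-Y_s)^2}{2s}\Big)+O(\log v)\,.
\end{equation}
\end{thm}
\begin{cor}\label{c:cluster}
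Almost surely,
\[
\limsup_{v\to\infty}\frac{\zeta(v)}{(\log\log v)^{1/3}}=12^{1/3}\,,\qquad
\liminf_{v\to\infty}\,(\log v)^\alpha\zeta(v)=\begin{cases}0&\text{if }\alpha\le2/3\,,\\ \infty&\text{if }\alpha>2/3\,.\end{cases}
\]
\end{cor}

The proof of Theorem~\ref{t:main} does not go through the clusters, and uses neither~\cite{HLW24} nor~\cite{MRR22}. It rests on a representation of $\cE$ as a concentrated part plus a sum of independent {\em unconditioned} BBMs. To state it, we change coordinates and set
\begin{equation}
X_u(t):=t-\sqrt2\,h_{t/2}(u)\quad\text{for }u\in\cL_t:=L_{t/2}\,,\qquad\cX_t:=\sum_{u\in\cL_t}\delta_{X_u(t)}\,.
\end{equation}
We call $X$ a {\em normalized} BBM. It has variance $1$, drift $1$ and branching rate $1/2$, and its extreme particles are the lowest ones.

\begin{thm}\label{t:rep}
There exist point processes $\cK$ and $\cN=\sum_{j\ge1}\delta_{s_j}$ on $(0,\infty)$, with $s_1\le s_2\le\dots$, which have the following properties.
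\begin{enumerate}
\item Let $X^1,X^2,\dots$ be normalized BBMs such that $(\cK,\cN),Z,X^1,X^2,\dots$ are independent. Put $\Pi:=\cK+\sum_j\cX^j_{s_j}$ and $\ell:=\log(C_\star Z/\sqrt8)$. Then the law of $(\cE,Z)$ is realized by
\begin{equation}\label{e:rep}
\cE([-v,\infty))=\Pi\big((-\infty,\sqrt2v+\ell]\big)\,,\qquad v\in\bbR\,.
\end{equation}
\item Almost surely, $s_j=j+O(\sqrt j\log^2j)$ as $j\to\infty$.
\item Almost surely, $\frac12e^{-x}\cK((0,x])=x-1+O(x^{-1}\log^2x)$ as $x\to\infty$.
\end{enumerate}
\end{thm}

\subsection{Proof Outline}
Arguin, Bovier and Kistler~\cite{ABK13} obtained $\cE$, up to a shift, as the large time limit of BBMs started from a Poisson process. In normalized coordinates its intensity can be taken to be $2ye^y\rmd y$ on $(0,\infty)$. When particles are absorbed at $0$, this intensity is exactly preserved and particles reach $0$ at mean rate $1$. The unabsorbed particles give $\cK$, and the times elapsed since the absorptions give $\cN$. Both are concentrated, by a second moment computation. Releasing the absorbed particles gives Theorem~\ref{t:rep}.

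The main estimate, Proposition~\ref{p:llt}, says that a normalized BBM has about $2Dq_s(x)e^x$ particles below $x$ at time $s$, where $D$ is the limit of its derivative martingale. The error is controlled uniformly in $x$, and is small enough to be summed over all the BBMs in $\Pi$. Hence
\[
\tfrac12e^{-x}\,\Pi((-\infty,x])\approx x-1+\sum_jD_jq_{s_j}(x)\approx x-1+\sum_jD_jq_j(x)\,.
\]
The $D_j$ are i.i.d.\ and have nearly the same tail as $\Lambda_1$. A monotone coupling therefore turns the last sum into $S(x)+\kappa$.

Some of the ideas used here come from earlier work. Stable laws were obtained by summing copies of $D$ over the particles which hit a barrier by Berestycki, Berestycki and Schweinsberg~\cite{BBS13} and by Maillard and Pain~\cite{MP19,MP21}, following Neveu~\cite{Nev88}. Stable integrals appear as limits in law for other functionals of BBM in~\cite{MP21} and in the work of Chen and Pain~\cite{CP26}. For one level $x=x(s)$, in probability and without a rate, the asymptotics in Proposition~\ref{p:llt} can be found in Flath~\cite{Fla25} and in~\cite{HLW25}. To obtain uniformity and a rate, we adapt to the critical case the Fourier method which Biggins~\cite{Big92} used in the bulk.

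For the clusters we rely on the representation of $\nu$ from~\cite{HLW24}, where the variational problem in~\eqref{e:cluster} already appears heuristically. We couple the backbone with a Bessel-3 process exactly, and carry out the comparison of~\cite{HLW24} with logarithmic errors. Pitman's theorem then reduces Corollary~\ref{c:cluster} to classical laws for the Brownian maximum.

\paragraph{Organization of the paper}
Section~\ref{s:2} collects notation and standard facts. Theorems~\ref{t:main} and~\ref{t:env} are proved in Section~\ref{s:3}, the results on clusters in Section~\ref{s:4}, and Theorem~\ref{t:rep} in Section~\ref{s:5}.

\section{Preliminaries}\label{s:2}
\subsection{Additional notation}
We write $\langle\mu,f\rangle$ for $\int f\,\rmd\mu$, and $W$ for a standard Brownian motion. Under $\bbP_y$ the process at hand starts from $y$. The relation $a\lesssim b$ means that $a\le Cb$ with a deterministic constant $C$. In almost sure statements, the constant implicit in $O(\cdot)$ may be random.

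\subsection{Killed Brownian motion and normalized BBM}
Since $q_s(x)=s^{-1}q_1(x/\sqrt s)$ and $q_1$ is an odd Schwartz function bounded by $1$, we have $|q_s|\le1/s$ and, for $i=0,1$,
\begin{equation}\label{e:q}
|\partial_s^iq_s(x)|\lesssim|x|\,(x^2+s)^{-3/2-i}\,,\qquad|\partial_x\partial_s^iq_s(x)|\lesssim(x^2+s)^{-3/2-i}\,.
\end{equation}
As $-q_s$ is the derivative of the Gaussian density of variance $s$, integration by parts gives
\begin{equation}\label{e:qint}
\int_0^\infty2yq_s(y)\,\rmd y=1\,,\qquad\int_0^\infty2q_s(y)\sin(\xi y)\,\rmd y=\xi e^{-\xi^2s/2}\,.
\end{equation}
Let $P_t$ be the semigroup of $W$ killed at its hitting time $\tau$ of $0$. By reflection, its kernel is symmetric and satisfies
\begin{equation}\label{e:p}
p_t(z,y)=\int_{-z}^zq_t(y+a)\,\rmd a\le zy\,t^{-3/2}\,,\qquad z,y>0\,.
\end{equation}
The operator $P_t$ fixes the function $y\mapsto y$ and multiplies $y\mapsto\sin(\xi y)$ by $e^{-\xi^2t/2}$.

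Let $(\cF_t)$ be the filtration of a normalized BBM. The Many-To-One formula reads
\begin{equation}\label{e:m21}
\bbE_y\sum_{u\in\cL_t}e^{-X_u(t)}F\big(X_u(r):r\le t\big)=e^{-y}\,\bbE_yF(W_r:r\le t)\,,
\end{equation}
where $X_u(r)$ is the position of the ancestor of $u$ at time $r$. It remains valid if the particles and $W$ are stopped on hitting $0$. By~\cite{LS87,Nev88}, almost surely,
\begin{equation}\label{e:mart}
\sum_{u\in\cL_t}e^{-X_u(t)}\to0\,,\qquad\sum_{u\in\cL_t}X_u(t)e^{-X_u(t)}\to D\in(0,\infty)\,.
\end{equation}
It is also known (\cite{BBS13}; see the introduction of~\cite{MP19} for the present normalization) that
\begin{equation}\label{e:tail0}
y\,\bbP(D>y)\to1\qquad\text{as }y\to\infty\,.
\end{equation}
The first sum in~\eqref{e:mart} is a positive martingale of mean one. Hence, for $b>0$,
\begin{equation}\label{e:Om}
\bbP(\Omega_b^{\rm c})\le e^{-b}\,,\qquad\text{where}\quad\Omega_b:=\{X_u(t)>-b\text{ for all }t\ge0,\ u\in\cL_t\}\,.
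\end{equation}

\subsection{The stable process}\label{s:stable}
We shall use the following simple fact several times.
\begin{lem}\label{l:weak}
Let $U_j\ge0$ satisfy $\bbP(U_j>y)\lesssim1/y$ uniformly in $j$. There is an almost surely finite $K$ such that $\sum_{j\ge1}w_jU_j\le K\sup_j\big(w_j\,j\log^3(j+1)\big)$ for all weights $w_j\ge0$.
\end{lem}
\begin{proof}
Almost surely $U_j\le j^2$ for large $j$, and $\bbE(U_j\wedge j^2)\lesssim\log(j+1)$. Therefore $K:=\sum_jU_j/(j\log^3(j+1))$ is finite.
\end{proof}

The L\'evy measure of $\Lambda$ is $y^{-2}\rmd y$ on $(0,\infty)$. Removing the jumps larger than $y$ and applying Doob's inequality shows that
\begin{equation}\label{e:Lstar}
\bbP(\Lambda_j^*>y)\lesssim1/y\,,\qquad\text{where}\quad\Lambda_j^*:=\sup_{s\in[j-1,j]}|\Lambda_s-\Lambda_{j-1}|\,.
\end{equation}
By Lemma~\ref{l:weak}, $\Lambda_s=O(s\log^3s)$ almost surely. All our integrals against $\Lambda$ can thus be defined pathwise, by integration by parts. In particular, by~\eqref{e:q}, almost surely
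\begin{equation}\label{e:S}
S(x)=-\int_0^\infty\partial_sq_s(x)\,\Lambda_s\,\rmd s\,,\qquad S'(x)=O(x^{-1}\log^3x)\quad\text{as }x\to\infty\,.
\end{equation}
Let $g\ge0$ be piecewise $C^1$ with $g(s)+(1+s)|g'(s)|\lesssim(1+s)^{-3/2}$, and let $m:=\int g$. Then
\begin{equation}\label{e:law}
\int_0^\infty g\,\rmd\Lambda\overset{\rmd}=m\Lambda_1+m\log m-\int_0^\infty g\log g\,\rmd s\,.
\end{equation}
For step functions this follows from~\eqref{e:Lap}, and in general by approximation. In particular $R(1)\overset{\rmd}=\Lambda_1$. By~\eqref{e:Lap} again, $\Lambda^{(a)}_t:=a^{-2}\Lambda_{a^2t}-2t\log a$ is a copy of $\Lambda$. Since $q_s(av)=a^{-2}q_{s/a^2}(v)$, the process $R^{(a)}$ built from $\Lambda^{(a)}$ as in~\eqref{e:R} satisfies
\begin{equation}\label{e:scale}
R^{(a)}(v)=R(av)\,,\qquad a,v>0\,.
\end{equation}

Lastly we recall the left tail of $\Lambda_1$.
\begin{lem}\label{l:left}
For all $y$ we have $\bbP(\Lambda_1\le-y)\le\exp(-e^{y-1})$. Moreover, $-\log\bbP(\Lambda_1\le-y)\sim e^{y-1}$ as $y\to\infty$.
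\end{lem}
\begin{proof}
The first claim is Chernoff's bound with $\lambda=e^{y-1}$. Under the law tilted by $e^{-\lambda\Lambda_1}$, the variable $\Lambda_1$ has mean $-1-\log\lambda$ and variance $1/\lambda$. Chebyshev's inequality under this law gives
$\bbP(|\Lambda_1+1+\log\lambda|\le2/\sqrt\lambda)\ge\frac34e^{-\lambda-2\sqrt\lambda}$, which implies the second claim.
\end{proof}

\section{Almost sure expansion for extremal level sets}\label{s:3}
In this section we prove Theorems~\ref{t:main} and~\ref{t:env}. Apart from Theorem~\ref{t:rep}, two ingredients are needed. The first is a uniform local limit theorem for $N_s(x):=\cX_s((-\infty,x])$.

\begin{prop}\label{p:llt}
For all $s\ge2$,
\[
\bbE\Big(\sup_{x\ge0}\big|e^{-x}N_s(x)-2Dq_s(x)\big|\,;\ \Omega_{2\log s}\Big)\lesssim s^{-3/2}\log^6s\,.
\]
\end{prop}

The second compares $D$ with $\Lambda_1$.
\begin{lem}\label{l:couple}
Under the monotone coupling of $D$ and $\Lambda_1$, the difference $D-\Lambda_1$ is square integrable. We denote its mean by $\kappa$.
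\end{lem}
By~\eqref{e:Lap} and dominated convergence, $1-\bbE e^{-\lambda D}=\lambda(\log\frac1\lambda+\kappa+o(1))$ as $\lambda\downarrow0$. So $\kappa$ is the traveling wave constant called $k_0$ in~\cite{MRR22}.

We postpone both proofs and first derive the main theorem.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Realize $\cE$ as in Theorem~\ref{t:rep}, and let $N^j$ and $D_j$ be the analogs of $N$ and $D$ for $X^j$. We condition on $(\cK,\cN)$, so that $(s_j)$ is a deterministic sequence obeying Part~2 of that theorem. By~\eqref{e:tail0}, Lemma~\ref{l:weak} applies to $(D_j)$.

\medskip\noindent{\em Step 1: From particle counts to derivative martingales.} We claim that almost surely
\begin{equation}\label{e:step1}
\sum_{j\ge1}\big|e^{-x}N^j_{s_j}(x)-2D_jq_{s_j}(x)\big|=O(x^{-1}\log^8x)\,.
\end{equation}
Let $\eps_j<\infty$ be the supremum of the $j$-th term over $x\ge0$. By~\eqref{e:Om} and Borel-Cantelli, $\Omega_{2\log s_j}$ occurs for $X^j$ for all large $j$. Since $\sum_{j\ge2}j^{-1}(\log j)^{-3/2}<\infty$, Proposition~\ref{p:llt} shows that $\sum_{j\ge2}j^{1/2}(\log j)^{-15/2}\eps_j$ is almost surely finite. With $J(x):=x^2/(20\log x)$, it follows that
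\[
\sum_{j>J(x)}\eps_j=O\big(J(x)^{-1/2}\log^{15/2}x\big)=O(x^{-1}\log^8x)\,.
\]

Now let $x$ be large and $j\le J(x)$. Then $s_j\le\bar s:=x^2/(16\log x)$ and $\theta:=x/\bar s\le1$. By~\eqref{e:m21},
\[
\bbE\,e^{-x}N^j_{s_j}(x)=\bbE\big(e^{W_{s_j}-x};\,W_{s_j}\le x\big)\le\bbE\,e^{\theta(W_{s_j}-x)}\le e^{-x^2/2\bar s}=x^{-8}\,.
\]
Markov's inequality and Borel-Cantelli give $\sum_{j\le J(x)}e^{-x}N^j_{s_j}(x)=O(x^{-2})$ along the integers. This extends to real $x$ because $J$ and $N^j_{s_j}$ are non-decreasing. Since $s\mapsto q_s(x)$ increases on $(0,x^2/3]$, we also have $q_{s_j}(x)\le q_{\bar s}(x)\le x^{-8}$. Hence $\sum_{j\le J(x)}D_jq_{s_j}(x)=O(x^{-2})$ by Lemma~\ref{l:weak}, and~\eqref{e:step1} follows.

\medskip\noindent{\em Step 2: From $s_j$ to $j$.} By~\eqref{e:q} and Part~2 of Theorem~\ref{t:rep}, uniformly in $j$ and $x\ge1$,
\[
|q_{s_j}(x)-q_j(x)|=O\big(\sqrt j\,\log^2(j+1)\,x\,(x^2+j)^{-5/2}\big)\,.
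\]
Lemma~\ref{l:weak} then gives
\begin{equation}\label{e:step2}
\sum_jD_j|q_{s_j}(x)-q_j(x)|=O\Big(\sup_j\frac{x\,j^{3/2}\log^5(j+1)}{(x^2+j)^{5/2}}\Big)=O(x^{-1}\log^5x)\,.
\end{equation}

\medskip\noindent{\em Step 3: The stable process.} Couple $\Lambda_j-\Lambda_{j-1}$ with $D_j$ as in Lemma~\ref{l:couple}, independently over $j$. Sample the paths between integer times from their conditional laws, using additional randomness. This defines a copy of $\Lambda$ which is independent of $Z$. Let $\Sigma(s):=\sum_{j\le s}D_j$. By the law of the iterated logarithm for the i.i.d.\ centered variables $D_j-(\Lambda_j-\Lambda_{j-1})-\kappa$, almost surely
\[
|\Sigma(s)-\Lambda_s-\kappa s|\le O\big(\sqrt j\log(j+1)\big)+\Lambda_j^*\,,\qquad s\in[j-1,j)\,.
\]
We have $\sum_jD_jq_j(x)=-\int_0^\infty\partial_sq_s(x)\Sigma(s)\rmd s$ and $-\int_0^\infty s\,\partial_sq_s(x)\rmd s=1$. Thus, by~\eqref{e:S}, \eqref{e:q}, \eqref{e:Lstar} and Lemma~\ref{l:weak},
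\begin{equation}\label{e:step3}
\sum_jD_jq_j(x)-S(x)-\kappa=O\Big(\sum_j\frac{x\,(\sqrt j\log(j+1)+\Lambda^*_j)}{(x^2+j)^{5/2}}\Big)=O(x^{-1}\log x)\,.
\end{equation}

\medskip\noindent{\em Step 4: Conclusion.} Combining \eqref{e:step1}--\eqref{e:step3} with Part~3 of Theorem~\ref{t:rep},
\[
\tfrac12e^{-x}\,\Pi((-\infty,x])=x-1+\kappa+S(x)+O(x^{-1}\log^8x)\,.
\]
Take $x=\sqrt2v+\ell$, so that $\sqrt8\,e^x=C_\star Ze^{\sqrt2v}$. By~\eqref{e:rep}, the left hand side is $\sqrt2$ times that of~\eqref{e:main}. By~\eqref{e:S} and~\eqref{e:scale},
\[
S(x)=S(\sqrt2v)+O(v^{-1}\log^3v)=R^{(\sqrt2)}(v)+2\log v+\log2+H+O(v^{-1}\log^3v)\,.
\]
As $\ell+\log2=\log Z+\log(C_\star/\sqrt2)$, we obtain~\eqref{e:main} with the copy $\Lambda^{(\sqrt2)}$ in the role of $\Lambda$.
\end{proof}

\subsection{A uniform local limit theorem}
Here we prove Proposition~\ref{p:llt}. Fix $s\ge2$ and put $b:=2\log s>1$. Let $\cL_t^b$ consist of those $u\in\cL_t$ whose ancestral path has stayed above $-b$. For a function $g$ on $(0,\infty)$ set
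\[
M_t(g):=\sum_{u\in\cL_t^b}e^{-X_u(t)}g\big(X_u(t)+b\big)\,.
\]
By~\eqref{e:m21}, for $t\le t'$,
\begin{equation}\label{e:M}
\bbE M_t(g)=P_tg(b)\,,\qquad\bbE\big(M_{t'}(g)\,\big|\,\cF_t\big)=M_t(P_{t'-t}g)\,.
\end{equation}
The next lemma bounds the fluctuation created in one unit of time.

\begin{lem}\label{l:step}
If $|g(y)|\le(1+y)^2$ and $0\le t\le t'\le t+1$, then
\[
\bbE\big|M_{t'}(g)-\bbE(M_{t'}(g)\,|\,\cF_t)\big|\lesssim(1+t)^{-3/2}\log^5(s+t)\,.
\]
\end{lem}
\begin{proof}
Write $M_{t'}(g)=\sum_{u\in\cL^b_t}\chi_u$, where $\chi_u$ is the contribution of the descendants of $u$. Given $\cF_t$, these variables are independent. If $d_w$ denotes the displacement of a descendant $w$ of $u$ during $[t,t']$, then
\[
|\chi_u|\le e^{-X_u(t)}(1+X_u(t)+b)^2\sum_we^{-d_w}(1+|d_w|)^2\,.
\]
The last sum has a bounded conditional second moment, as $t'-t\le1$.

Let $\lambda:=4\log(s+t)\ge b$. For the particles with $X_u(t)\le\lambda$ we use the triangle inequality. By~\eqref{e:M} and~\eqref{e:p}, for $t\ge1$ their contribution to the mean in the statement is at most a constant times
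\[
\int_0^{2\lambda}(1+y)^2p_t(b,y)\,\rmd y\lesssim b\lambda^4t^{-3/2}\,.
\]
For $t<1$ it is trivially $\lesssim\lambda^2$. For the other particles we use Cauchy-Schwarz and conditional independence. By~\eqref{e:m21} their contribution is at most a constant times
\[
\Big(\bbE\sum_{u\in\cL_t}e^{-2X_u(t)}(1+X_u(t)+b)^41_{\{X_u(t)>\lambda\}}\Big)^{1/2}\le\sup_{z>\lambda}e^{-z/2}(1+z+b)^2\lesssim\frac{\lambda^2}{(s+t)^2}\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:llt}]
Let $D^b_t$ be $M_t(g)$ for $g(y)=y$. This is a non-negative martingale. Its limit $D^b$ has mean at most $b$, and by~\eqref{e:mart} it equals $D$ on $\Omega_b$. Summing Lemma~\ref{l:step} over $t=s,s+1,\dots$ gives
\begin{equation}\label{e:Db}
\bbE|D^b-D^b_s|\lesssim s^{-1/2}\log^5s\,.
\end{equation}
Consider the finite signed measure on $(0,\infty)$
\[
\mu(\rmd y):=\sum_{u\in\cL^b_s}e^{-X_u(s)}\delta_{X_u(s)+b}(\rmd y)-2D^bq_s(y)\,\rmd y\,,
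\]
and its sine transform $\tilde\mu(\xi):=\int\sin(\xi y)\mu(\rmd y)$.

\medskip\noindent{\em Step 1: The sine transform.} For $\xi>0$ and $t\in[0,s]$ let
\[
g_t(y):=e^{-\xi^2(s-t)/2}\sin(\xi y)-\xi y\,e^{-\xi^2s/2}\,.
\]
Then $P_{t'-t}g_{t'}=g_t$, so $(M_t(g_t))_{t\le s}$ is a martingale. By~\eqref{e:qint},
\begin{equation}\label{e:mut}
\tilde\mu(\xi)=M_s(g_s)+\xi e^{-\xi^2s/2}(D^b_s-D^b)\,.
\end{equation}
Add and subtract $e^{-\xi^2s/2}\sin(\xi y)$ in $g_t$. Since $|\sin\xi y|\le(1\wedge\xi)(1+y)$ and $|\sin\xi y-\xi y|\le\xi^2y^2$, we find that $|g_t(y)|\le a_t(1+y)^2$, where
\[
a_t:=(1\wedge\xi)(1\wedge\xi^2t)\,e^{-\xi^2(s-t)/2}+\xi^2e^{-\xi^2s/2}\,.
\]
Let $n:=\lceil s\rceil$ and $t_k:=ks/n$, so that the mesh lies in $[1/2,1]$. Applying Lemma~\ref{l:step} to each increment of the martingale,
\[
\bbE|M_s(g_s)|\lesssim\Big(a_0+\sum_{k=1}^nk^{-3/2}a_{t_k}\Big)\log^5s\,.
\]
For $k\le n/2$ the first term of $a_{t_k}$ is at most $k\xi^3e^{-\xi^2s/4}$. For $k=n-i>n/2$ it is at most $(1\wedge\xi)e^{-\xi^2i/4}$. Together with~\eqref{e:Db} and~\eqref{e:mut}, this gives $\bbE|\tilde\mu(\xi)|\lesssim(B(\xi)+s^{-3/2})\log^5s$, where
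\[
B(\xi):=\big(s^{-1/2}\xi+\xi^2+s^{1/2}\xi^3\big)e^{-\xi^2s/4}+s^{-3/2}\sum_{i=1}^n\xi e^{-\xi^2i/4}\,.
\]
Direct integration shows that $\int_0^\infty B(\xi)\rmd\xi\lesssim s^{-3/2}\log s$.

\medskip\noindent{\em Step 2: Inversion.} Let $f(z):=e^{-z}\min(1,sz^+)$. Its Fourier transform is
\[
\hat f(\xi)=\int_\bbR f(z)e^{-i\xi z}\rmd z=\frac{s\,(1-e^{-(1+i\xi)/s})}{(1+i\xi)^2}\,.
\]
Thus $|\hat f(\xi)|\le\min(|1+i\xi|^{-1},2s|1+i\xi|^{-2})$, whence $|\hat f|\le1$ and $\int|\hat f|\lesssim\log s$. By Fourier inversion,
\[
f(z-y)-f(z+y)=\frac1{i\pi}\int_\bbR\hat f(\xi)e^{i\xi z}\sin(\xi y)\,\rmd\xi\,.
\]
As $0\le f(z+y)\le e^{-y}$ for $z\ge0$, we get
\[
\Xi:=\sup_{z\ge0}\Big|\int f(z-y)\mu(\rmd y)\Big|\le\int_0^\infty|\hat f(\xi)||\tilde\mu(\xi)|\,\rmd\xi+\int e^{-y}|\mu|(\rmd y)\,.
\]
The last term has mean $\lesssim bs^{-3/2}$, by~\eqref{e:M}, \eqref{e:p} and~\eqref{e:q}. With Step~1, this shows that $\bbE\,\Xi\lesssim s^{-3/2}\log^6s$.

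\medskip\noindent{\em Step 3: Removing the smoothing.} Let $F(z):=M_s(f(z-\cdot))$. On $\Omega_b$, for all $x\ge0$,
\[
F(x+b)\le e^{-x}N_s(x)\le e^{1/s}F(x+b+1/s)\,.
\]
The function $y\mapsto q_s(y^+)$ is bounded by $1/s$ and has Lipschitz constant $\lesssim s^{-3/2}$, while $|\int f-1|\le1/s$. Therefore, for $z=x+b$ and for $z=x+b+1/s$,
\[
\Big|\int_0^\infty f(z-y)q_s(y)\,\rmd y-q_s(x)\Big|\lesssim bs^{-3/2}\,.
\]
It follows that on $\Omega_b$ the supremum in the proposition is $\lesssim\Xi+bs^{-3/2}D^b$. Taking expectations completes the proof.
\end{proof}

\subsection{The tail of the derivative martingale}
For Lemma~\ref{l:couple} we need a rate in~\eqref{e:tail0}. Related expansions appear in~\cite{MP19,BIM21}. For binary BBM there is a short direct argument.

\begin{proof}[Proof of Lemma~\ref{l:couple}]
We first show that, as $y\to\infty$,
\begin{equation}\label{e:tails}
\bbP(D>y)=\frac1y+O\Big(\frac{\log y}{y^2}\Big)\,,\qquad\bbP(\Lambda_1>y)=\frac1y+O\Big(\frac{\log y}{y^2}\Big)\,.
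\end{equation}
The density of $\Lambda_1$ is given by Landau's formula $\frac1\pi\int_0^\infty e^{-yt}t^{-t}\sin(\pi t)\rmd t$~\cite{Lan44}. So $\bbP(\Lambda_1>y)=\int_0^\infty e^{-yt}t^{-t}\frac{\sin\pi t}{\pi t}\rmd t$. The second estimate follows because $t^{-t}\frac{\sin\pi t}{\pi t}=1+O(t+t|\log t|)$ on $(0,\infty)$.

Decomposing at the first branching and using~\eqref{e:mart}, we have $D=e^{-A}(D'+D'')$. Here $A,D',D''$ are independent, $D',D''$ are copies of $D$, and the position $A$ of the first branching has density $8^{-1/2}e^{a-\sqrt2|a|}$. The functions $g(z):=e^z\bbP(D>e^z)$ and $g_2(z):=e^z\bbP(D'+D''>e^z)$ are bounded by~\eqref{e:tail0}, and they satisfy
\[
g(z)=\frac1{\sqrt8}\int_\bbR e^{-\sqrt2|a|}g_2(z+a)\,\rmd a\,.
\]
Consequently $|g'|\le\sqrt2g$ and $g''=2g-g_2$. The first relation shows that $D$ has a density which is $O(y^{-2})$. Since also $\bbE(D;D\le y)=O(\log y)$,
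\begin{align*}
\bbP(D'+D''>y)&=2\,\bbP\big(D'\le y/2,\ D''>y-D'\big)+\bbP(D>y/2)^2\\&=2\,\bbP(D>y)+O(y^{-2}\log y)\,.
\end{align*}
Thus $g''(z)=O(ze^{-z})$ as $z\to\infty$. As $g(z)\to1$, two integrations give $g(z)=1+O(ze^{-z})$. This is the first estimate in~\eqref{e:tails}.

By~\eqref{e:tails}, the upper $p$-quantiles of $D$ and $\Lambda_1$ are both $1/p+O(\log(1/p))$ as $p\downarrow0$. Their difference is therefore square integrable near $p=0$. It is also square integrable away from $0$, because $D\ge0$ and $\bbE e^{-\Lambda_1}=1$.
\end{proof}

\subsection{Upper and lower envelopes}
We now deduce Theorem~\ref{t:env}. The arguments are modeled on the classical ones for stable processes (see~\cite{Mij75}), with some additional work because $R$ does not have independent increments.

\begin{proof}[Proof of~\eqref{e:test}]
Let $\psi_k:=\psi(2^k)$. The integral in~\eqref{e:test} converges if and only if $\sum_k1/\psi_k$ does.

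Suppose that it converges. Then $k/\psi_k\to0$ by monotonicity, so by Theorem~\ref{t:main} it suffices to show that $R(v)=o(\psi(v))$. By~\eqref{e:S} and~\eqref{e:q}, $\sup_{[1,2]}|R|\lesssim1+\sup_s(1+s)^{-5/4}|\Lambda_s|$. By scaling, $\sup_{s\le4^i}|\Lambda_s|$ is stochastically dominated by $4^i(\Lambda_1^*+2i)$. Hence, for some $c>0$ and all large $y$,
\[
\bbP\Big(\sup_{[1,2]}|R|>y\Big)\le\sum_{i\ge0}\bbP\big(\Lambda_1^*+2i>c\,2^{i/2}y\big)\lesssim1/y\,.
\]
By~\eqref{e:scale}, $\sum_k\bbP(\sup_{[2^k,2^{k+1}]}|R|>\eps\psi_k)<\infty$ for every $\eps>0$, and Borel-Cantelli applies.

Suppose that it diverges. We may assume that $\psi_k\ge\sqrt k$, since by monotonicity the series $\sum_k1/(\psi_k\vee\sqrt k)$ diverges too. Fix $K>0$. Let $J_k$ be the contribution to $S(2^k)$ of the jumps of $\Lambda$ which occur during $[4^k,4^{k+1})$ and exceed $K4^k\psi_k$. The numbers of such jumps are independent Poisson variables with means $3/(K\psi_k)$, and $q_s(2^k)\ge c4^{-k}$ on that interval. So almost surely $J_k\ge cK\psi_k$ infinitely often.

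The variable $R(2^k)-J_k$ is independent of $J_k$, and $\bbP(J_k=0)\ge1/2$ for large $k$. For such $k$,
\[
\bbP\big(R(2^k)-J_k<-\psi_k\big)\le2\,\bbP\big(R(2^k)<-\psi_k\big)\le2e^{-\sqrt k}\,.
\]
This is summable, so $\limsup_kR(2^k)/\psi_k\ge cK-1$. Let $K\to\infty$ and apply Theorem~\ref{t:main}.
\end{proof}

\begin{proof}[Proof of~\eqref{e:triple}]
By Theorem~\ref{t:main}, we have to show that $\liminf_{v\to\infty}(R(v)+\log\log\log v)=-1$. Fix $\eps>0$.

For the lower bound, let $\delta\in(0,1]$ and $S_1(z):=\int_0^\infty s^{-1}q_s(z)\rmd\Lambda_s$. Since $\partial_z(q_s(z)/z)=-q_s(z)/s$,
\[
S(x)=\frac x{1+\delta}\,S(1+\delta)+x\int_x^{1+\delta}S_1(z)\,\rmd z\,,\qquad x\in[1,1+\delta]\,.
\]
The kernel of $S_1$ is positive, so by~\eqref{e:law} the mean $\bbE e^{-S_1(z)}$ is bounded on $[1,2]$. By Jensen's inequality, $I:=\int_1^{1+\delta}S_1(z)^-\rmd z$ satisfies $\bbE e^{I/\delta}\lesssim1$. If $y\ge H$, $R(1+\delta)\ge-y$ and $I\le\eps$, then the last display gives $R\ge-y-2\eps-2\delta$ on $[1,1+\delta]$. With Lemma~\ref{l:left} and~\eqref{e:scale}, we get for all $a>0$ and $y\ge H$,
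\[
\bbP\Big(\inf_{[a,a(1+\delta)]}R<-y-2\eps-2\delta\Big)\lesssim\exp(-e^{y-1})+e^{-\eps/\delta}\,.
\]
Take $\delta=k^{-\eps/2}$ and $y=\log\log k+1+\eps$, and cover $[e^k,e^{k+1}]$ by $O(1/\delta)$ such intervals. The total probability is $O(k^{\eps/2-e^\eps})$, which is summable in $k$. So the limit inferior is at least $-1-3\eps$.

For the upper bound, let $v_k:=\exp(k^{1+\eps})$ and $y_k:=\log\log\log v_k+1-\eps$. By Lemma~\ref{l:left},
\[
\bbP\big(R(v_k)\le-y_k\big)=k^{-(1+\eps)e^{-\eps}+o(1)}\,,
\]
which is not summable. The intervals $I_k:=[k^{-4}v_k^2,k^4v_k^2]$ are disjoint for large $k$. Set
\[
\rho_k:=\int_{I_k^{\rm c}}q_s(v_k)\,\rmd(\Lambda_s-2s\log v_k)\,.
\]
By scaling, $\rho_k$ has the law of $\int_{[k^{-4},k^4]^{\rm c}}q_s(1)\rmd\Lambda_s$. By~\eqref{e:law}, this is the law of $\beta_k\Lambda_1+o(1)$ with $0<\beta_k\lesssim k^{-2}$. Hence $\sum_k\bbP(|\rho_k|>\eps)<\infty$. The variable $R(v_k)-\rho_k$ depends only on the increments of $\Lambda$ in $I_k$, so these variables are independent for large $k$. By the two Borel-Cantelli lemmas, $R(v_k)-\rho_k\le-y_k+\eps$ infinitely often, while $|\rho_k|\le\eps$ eventually. So the limit inferior is at most $-1+3\eps$.
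\end{proof}

\section{Almost sure cluster size fluctuations}\label{s:4}
In this section we prove Theorem~\ref{t:cluster} and Corollary~\ref{c:cluster}. We use the following two results of Hartung, Louidor and Wu. In the first we disregard the atom of the cluster at its tip, which does not affect~\eqref{e:cluster}.

\begin{lem}[Theorem~1.5 in~\cite{HLW24}]\label{l:HLWrep}
There exist a continuous process $\check W$ and a point process $\check\cN$ on $[0,\infty)$ such that the following hold.
\begin{enumerate}[label=(\alph*)]
\item Given $(\check W,\check\cN)$, let $(\cC_\sigma)_{\sigma\in\check\cN}$ be independent, with $\cC_\sigma$ distributed as $\cE_\sigma$ translated by $\check W_\sigma$ and conditioned to have no atom in $(0,\infty)$. Then $\cC:=\sum_{\sigma\in\check\cN}\cC_\sigma$ has law $\nu$.
\item The total variation distance between the laws of $(\check W_s)_{s\ge r}$ and $(-Y_s-\frac3{2\sqrt2}\log^+s)_{s\ge r}$ tends to $0$ as $r\to\infty$.
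\item There is $c>0$ such that $\bbP(\check\cN([s-u,s+u])=0)\lesssim e^{-cu}$ and $\bbP(\check\cN([0,s])>3s)\lesssim e^{-cs}$ for all $s,u\ge0$.
\end{enumerate}
\end{lem}

\begin{lem}[Lemma~4.5 in~\cite{HLW24}]\label{l:HLWlow}
There are $c,C>0$ such that, whenever $s\ge1$ and $0\le2r\le w\le s/(1+\log s)$,
\[
\bbP\Big(\cE_s([-w,\infty))<ce^{-Cr}e^{\sqrt2w-w^2/2s}\Big)\le Ce^{-cr}\,.
\]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{t:cluster}]
By Goldstein's theorem~\cite{Gol79}, two random sequences in a Polish space can be coupled so as to agree eventually, provided that the total variation distance between their laws from index $n$ on tends to $0$. Apply this to the unit time segments of the two paths in~(b). We obtain a coupling under which, almost surely,
\begin{equation}\label{e:exact}
\check W_s=-Y_s-\tfrac3{2\sqrt2}\log s\qquad\text{for all large }s\,.
\end{equation}
Sample $\check\cN$ and $(\cC_\sigma)$ given $\check W$, conditionally independently of $Y$, and write $\bar\bbP$ for the law given $(\check W,\check\cN,Y)$. Almost surely $s^{0.49}\le Y_s\le s^{0.51}$ for large $s$, by the Dvoretzky-Erd\H os test and the law of the iterated logarithm. By the tightness of the centered maximum, the probabilities of the conditioning events in~(a) then tend to $1$ as $\sigma\to\infty$. In particular they are bounded away from $0$.

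\medskip\noindent{\em Step 1: The minimizer.} Set
\[
G_v(s):=\sqrt2Y_s+\frac{(v-Y_s)^2}{2s}\,,\qquad G^0_v(s):=\sqrt2Y_s+\frac{v^2}{2s}\,,
\]
and let $\Gamma(v)$ and $\Gamma^0(v)$ be their infima over $s>0$. Let $v$ be large. Both functions are smaller than $v^{0.7}$ at $s=v^{4/3}$. It follows that both infima are attained in the set
\[
A_v:=\{s\in[v^{5/4},v^{3/2}]:\,Y_s\le v^{0.7}\}\,.
\]
On $A_v$ we have $|G_v-G_v^0|\le vY_s/s\le\sqrt v$, and $|G_v-G_{v'}|\le1$ if $|v-v'|\le1$. Therefore
\begin{equation}\label{e:Gamma}
|\Gamma(v)-\Gamma^0(v)|\le\sqrt v\,,\qquad|\Gamma(v)-\Gamma(v')|\le1\quad\text{if }|v-v'|\le1\,.
\end{equation}
Since $\cC([-v,0])$ is monotone in $v$, it suffices to prove~\eqref{e:cluster} for integer $v$.

\medskip\noindent{\em Step 2: Upper bound.} By~(c) and Borel-Cantelli, $\check\cN([0,s])=O(s)$. For $\sigma\le v$, the $\bar\bbP$-mean of $\cC_\sigma([-v,0])$ is $O(\bbE|L_\sigma|)=O(e^v)$. For $\sigma>v$, by~\eqref{e:exact}, this variable counts the particles with $h_\sigma\ge\sqrt2\sigma+Y_\sigma-v\ge0$. By the Gaussian tail bound its mean is
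\[
O\Big(e^\sigma e^{-(\sqrt2\sigma+Y_\sigma-v)^2/2\sigma}\Big)=O\big(e^{\sqrt2v-G_v(\sigma)}\big)\,.
\]
We use $G_v(\sigma)\ge\Gamma(v)$ for $\sigma\le v^3$ and $G_v(\sigma)\ge\sigma^{0.49}$ for $\sigma>v^3$. As $\Gamma(v)\le v^{0.7}$, summing over $\sigma$ gives $\bar\bbE\,\cC([-v,0])=O(v^3e^{\sqrt2v-\Gamma(v)})$. Markov's inequality and Borel-Cantelli now give the upper bound.

\medskip\noindent{\em Step 3: Lower bound.} Let $s_*\in A_v$ be the smallest minimizer of $G_v$, and let $\sigma$ be the atom of $\check\cN$ closest to it. By~(c) and Borel-Cantelli, there is a constant $K$ such that $[n-K\log n,n+K\log n]$ contains an atom for every large integer $n$. Since $Y$ is the norm of a three-dimensional Brownian motion, Gaussian tails and Borel-Cantelli show that, for any fixed $K$, its oscillation on this interval is $O(\log n)$. So $|\sigma-s_*|$ and $|Y_\sigma-Y_{s_*}|$ are $O(\log v)$, and consequently $G_v(\sigma)=\Gamma(v)+O(\log v)$.

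Let $w:=v+\check W_\sigma=v-Y_\sigma-\frac3{2\sqrt2}\log\sigma$. For large $v$ we have $v/2\le w\le\sigma/(1+\log\sigma)$. Under $\bar\bbP$, the variable $\cC_\sigma([-v,0])$ is distributed as $\cE_\sigma([-w,\infty))$ conditioned on an event of probability at least $1/2$. Apply Lemma~\ref{l:HLWlow} with $r=(2/c)\log v$. With $\bar\bbP$-probability $1-O(v^{-2})$,
\[
\log\cC([-v,0])\ge\sqrt2w-\frac{w^2}{2\sigma}-O(\log v)\ge\sqrt2v-G_v(\sigma)-O(\log v)\,.
\]
One more application of Borel-Cantelli finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:cluster}]
By Theorem~\ref{t:cluster} and~\eqref{e:Gamma}, we may replace $\zeta(v)$ by $v^{-2/3}\Gamma^0(v)$. Since $v^2/2s$ decreases in $s$, the value of $\Gamma^0(v)$ does not change if $Y_s$ is replaced by $\inf_{r\ge s}Y_r$. By Pitman's theorem~\cite{Pit75}, the latter process has the law of $W^*_s:=\max_{[0,s]}W$. We may thus assume that
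\begin{equation}\label{e:G0}
\Gamma^0(v)=\inf_{s>0}\Big(\sqrt2\,W^*_s+\frac{v^2}{2s}\Big)\,,\qquad v>0\,.
\end{equation}

For the limit superior, define $T=T(v)$ by $v^2=T^{3/2}(\log\log T)^{1/2}$, and let $f_T(u):=W_{Tu}/\sqrt{T\log\log T}$. Then $\log\log T\sim\log\log v$ and
\[
\Gamma^0(v)=v^{2/3}(\log\log T)^{1/3}\,\Phi(f_T)\,,\qquad\Phi(f):=\inf_{u>0}\Big(\sqrt2\max_{[0,u]}f+\frac1{2u}\Big)\,.
\]
Restricting the infimum to $u\le U$ changes it by at most $1/(2U)$, so $\Phi$ is continuous under locally uniform convergence. By Strassen's law~\cite{Str64}, in this topology $(f_T)$ is almost surely relatively compact as $T\to\infty$, with limit set $\{f:f(0)=0,\ \int_0^\infty(f')^2\le2\}$. The limit superior is therefore the maximum of $\Phi$ over this set.

For $x>0$ define $f_x$ by $f_x(0)=0$ and $f_x'(u)=\min(x^2,u^{-2})/\sqrt8$. This function is concave. It dominates $(x-\frac1{2u})/\sqrt2$ and coincides with it on $[1/x,\infty)$, which is the support of $f_x''$. Thus $\Phi(f_x)=x$, and $\int(f_x')^2=x^3/6$. Conversely, if $\Phi(f)\ge x$ then the running maximum $\bar f$ of $f$ is at least $f_x$ on $[1/x,\infty)$, so that
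\[
\int\bar f'f_x'=\int\bar f\,|f_x''|\ge\int f_x\,|f_x''|=\int(f_x')^2\,.
\]
By Cauchy-Schwarz, $\int(f')^2\ge\int(\bar f')^2\ge x^3/6$. The maximum is therefore the solution of $x^3/6=2$, namely $12^{1/3}$.

For the limit inferior, note that~\eqref{e:G0} gives, for every $t>0$,
\[
\min\Big(\sqrt2W_t^*,\frac{v^2}{2t}\Big)\le\Gamma^0(v)\le\sqrt2W_t^*+\frac{v^2}{2t}\,.
\]
Take $t=Kv^{4/3}(\log v)^\alpha$ and multiply by $v^{-2/3}(\log v)^\alpha$. The term $v^2/2t$ becomes $1/(2K)$, and the term $\sqrt2W_t^*$ becomes comparable to $(\log t)^{3\alpha/2}W_t^*/\sqrt t$. By Hirsch's test~\cite{Hir65,Csa78}, the limit inferior of the last quantity is $0$ if $3\alpha/2\le1$ and $\infty$ otherwise. Let $K\to\infty$ in the first case and $K\to0$ in the second.
\end{proof}

\section{A barrier representation for the extremal process}\label{s:5}
In this section we prove Theorem~\ref{t:rep}. Start independent normalized BBMs from the atoms of a Poisson process of intensity $2ye^y\rmd y$ on $(0,\infty)$, and let $\Pi_T$ be the configuration at time $T$. Let $\cK_T$ be the part of $\Pi_T$ formed by the particles whose ancestral path has not hit $0$. Let $\cN_T$ have an atom at $T-t$ for each particle which hits $0$ at a time $t\le T$ and whose ancestral path has not done so before.

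We need two auxiliary lemmas. The first restates the auxiliary process of~\cite{ABK13} in our coordinates.

\begin{lem}\label{l:ABK}
Let $\Pi_\infty$ be the image under $u\mapsto-\sqrt2u$ of the process~\eqref{e:E}, with $Z$ replaced by the constant $z_0:=\sqrt8/C_\star$. For every continuous $\phi\ge0$ of compact support, $\bbE e^{-\langle\Pi_T,\phi\rangle}\to\bbE e^{-\langle\Pi_\infty,\phi\rangle}$ as $T\to\infty$.
\end{lem}

The second gives the first two moments of $(\cK_T,\cN_T)$.
\begin{lem}\label{l:mom}
Let $g,\chi$ be bounded, piecewise continuous and compactly supported functions on $[0,\infty)$. Set
\[
A_T:=\int e^{-y}g(y)\,\cK_T(\rmd y)+\langle\cN_T,\chi\rangle\,,\qquad w_r(z):=P_rg(z)+\bbE_z\big(\chi(r-\tau);\,\tau\le r\big)\,.
\]
If $\chi$ vanishes outside $[0,T]$, then
\begin{align}
\bbE A_T&=\int_0^\infty2zg(z)\,\rmd z+\int_0^\infty\chi(s)\,\rmd s\,,\label{e:mean}\\
\Var A_T&\le\int_0^\infty\chi(s)^2\,\rmd s+\int_0^\infty2ze^{-z}\Big(g(z)^2+\int_0^\infty w_r(z)^2\,\rmd r\Big)\rmd z\,.\label{e:var}
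\end{align}
\end{lem}

\begin{proof}[Proof of Theorem~\ref{t:rep}]
By~\eqref{e:mean}, the pairs $(\cK_T,\cN_T)$ are tight in the vague topology of measures on $[0,\infty)$. Let $(\cK,\cN)$ be a limit in law along a sequence $T\to\infty$. By~\eqref{e:mean} and Fatou's lemma, $\cK$ and $\cN$ almost surely do not charge any given point. Hence $A_T$ converges in law to its analog for $(\cK,\cN)$. Whenever the right hand side of~\eqref{e:var} is finite, as it is in all uses below, both~\eqref{e:mean} and~\eqref{e:var} pass to the limit.

\medskip\noindent{\em Part 1.} Let $\phi\ge0$ be continuous with compact support, and set $\omega(s):=-\log\bbE e^{-\langle\cX_s,\phi\rangle}$, a continuous function of $s$. By the branching property on the line of first visits to $0$~\cite{Cha91},
\begin{equation}\label{e:LapT}
\bbE e^{-\langle\Pi_T,\phi\rangle}=\bbE e^{-\langle\cK_T,\phi\rangle-\langle\cN_T,\omega\rangle}\,.
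\end{equation}
Suppose that $\phi$ vanishes above $x\ge0$. By~\eqref{e:Om}, \eqref{e:m21} and~\eqref{e:p}, for $s\ge2$ and $b=2\log s$,
\[
1-e^{-\omega(s)}\le\bbP\big(N_s(x)\ge1\big)\le e^{-b}+e^x\int_0^{x+b}p_s(b,y)\,\rmd y\le s^{-2}+e^xb(x+b)^2s^{-3/2}\,.
\]
This bound is integrable in $s$. As the intensities of $\cN_T$ and $\cN$ are dominated by Lebesgue measure, $\Pi((-\infty,x])$ is almost surely finite. For the same reason, the contribution of $[r,\infty)$ to $\langle\cN_T,\omega\rangle$ and to $\langle\cN,\omega\rangle$ tends to $0$ in mean as $r\to\infty$, uniformly in $T$. The right hand side of~\eqref{e:LapT} therefore converges along our sequence to
\[
\bbE e^{-\langle\cK,\phi\rangle-\langle\cN,\omega\rangle}=\bbE e^{-\langle\Pi,\phi\rangle}\,.
\]
By Lemma~\ref{l:ABK}, $\Pi$ has the law of $\Pi_\infty$. Changing $z_0$ to $Z$ in~\eqref{e:E} translates the process by $\frac1{\sqrt2}\log(Z/z_0)=\ell/\sqrt2$. This proves~\eqref{e:rep}.

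\medskip\noindent{\em Part 2.} Take $g=0$ and $\chi=1_I$ for a bounded interval $I$. Then $0\le w_r\le1$ and $\int_0^\infty w_r(z)\rmd r=|I|$. So $\cN(I)$ has mean $|I|$ and variance at most $3|I|$. For an integer $n\le2^k$, the interval $(0,n]$ is a disjoint union of at most $k+1$ dyadic intervals. Applying Cauchy-Schwarz and then summing over all dyadic subintervals of $(0,2^k]$ of length at least $1$,
\[
\bbE\max_{n\le2^k}|\cN((0,n])-n|^2\le3(k+1)^22^k\,.
\]
By Borel-Cantelli, $\max_{n\le2^k}|\cN((0,n])-n|\le k^22^{k/2}$ for all large $k$. Hence $\cN((0,t])=t+O(\sqrt t\log^2t)$, which implies the claim.

\medskip\noindent{\em Part 3.} Let $V=2^k$. For $x\in[V,2V]$ take $\chi=0$ and $g_x(y):=e^{y-x}1_{(x-V/2,\,x]}(y)$. The corresponding variable is $A(x):=e^{-x}\cK((x-V/2,x])$. Write $\|\cdot\|$ for the norm of $L^2((0,\infty),\rmd r)$. By scaling, $\|q_r(y)\|=c/y$ and $\|\partial_yq_r(y)\|=c'/y^2$ for $y>0$, with finite constants $c,c'$. By~\eqref{e:p},
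\[
P_rg_x(z)=\int_0^{V/2}\int_{-z}^ze^{-t}q_r(x-t+a)\,\rmd a\,\rmd t\,.
\]
If $z\le V/4$, then $x-t+a\ge V/4$ in this integral. Minkowski's inequality then gives, for $x,x'\in[V,2V]$,
\[
\|P_rg_x(z)\|\lesssim zV^{-1}\,,\qquad\|P_rg_x(z)-P_rg_{x'}(z)\|\lesssim z|x-x'|V^{-2}\,.
\]
If $z>V/4$, we use $P_rg_x(z)\le1\wedge(2z/r)$, which gives $\|P_rg_x(z)\|^2\le4z$. As $0\le g_x\le1_{[V/2,\infty)}$, we conclude from~\eqref{e:var} that
\[
\Var A(x)\lesssim V^{-2}\,,\qquad\Var\big(A(x)-A(x')\big)\lesssim|x-x'|^2V^{-4}+e^{-V/5}\,.
\]

Let $x_i:=V+iV^{-2}$ for $0\le i\le V^3$. Summing the increments along this grid,
\[
\bbE\max_i|A(x_i)-\bbE A(x_i)|\lesssim V^{-1}+V^3\big(V^{-4}+e^{-V/10}\big)\lesssim V^{-1}\,.
\]
Put $Q(x):=e^{-x}\cK((0,x])$. By~\eqref{e:mean}, $\bbE Q(x)=2(x-1+e^{-x})$, and $Q(x)-A(x)\ge0$ has mean $\lesssim Ve^{-V/2}$. Thus $\bbE\max_i|Q(x_i)-2(x_i-1)|\lesssim V^{-1}$. By Borel-Cantelli, this maximum is at most $k^2/V$ for all large $k$. Finally, for $x\in[x_i,x_{i+1}]$,
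\[
e^{-V^{-2}}Q(x_i)\le Q(x)\le e^{V^{-2}}Q(x_{i+1})\,,
\]
which extends the bound to all $x\in[V,2V]$ at an additional cost of $O(1/V)$.
\end{proof}

\subsection{Proofs of auxiliary lemmas}
\begin{proof}[Proof of Lemma~\ref{l:ABK}]
Let $\phi_0(u):=\phi(-\sqrt2u)$. Proposition~3.2 of~\cite{ABK13} (see also Theorem~3.6 there) states that the limit
\[
C(\phi_0):=\lim_{t\to\infty}\sqrt{\frac2\pi}\int_0^\infty\Big(1-\bbE\,e^{-\sum_{x\in L_t}\phi_0(h_t(x)-\sqrt2t-a)}\Big)ae^{\sqrt2a}\,\rmd a
\]
exists, and that $\bbE e^{-\langle\cE,\phi_0\rangle}=\bbE e^{-C(\phi_0)Z/C_\diamond}$. By~\eqref{e:E}, we have $\bbE(e^{-\langle\cE,\phi_0\rangle}\,|\,Z)=e^{-IZ}$ and $\bbE e^{-\langle\Pi_\infty,\phi\rangle}=e^{-Iz_0}$ for one and the same constant $I$. The Laplace transform of $Z$ is strictly decreasing, so $I=C(\phi_0)/C_\diamond$. By Campbell's formula and the substitution $y=\sqrt2a$, $T=2t$,
\[
-\log\bbE e^{-\langle\Pi_T,\phi\rangle}=\int_0^\infty\big(1-\bbE_ye^{-\langle\cX_T,\phi\rangle}\big)2ye^y\,\rmd y\longrightarrow\sqrt{8\pi}\,C(\phi_0)=Iz_0\,.\qedhere
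\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:mom}]
Since $p_t$ is symmetric and $P_t$ fixes the identity, $\int_0^\infty yp_t(y,z)\rmd y=z$. By~\eqref{e:m21}, the intensity of $\cK_t$ is therefore $2ze^z\rmd z$ for every $t$. By the stopped version of~\eqref{e:m21} and by~\eqref{e:qint}, first visits to $0$ occur at time $t$ at mean rate $\int_0^\infty2yq_t(y)\rmd y=1$. This gives~\eqref{e:mean}.

As the initial configuration is Poisson, $\Var A_T$ is the mean of the sum of the products of two terms of $A_T$, over all ordered pairs of terms which descend from the same initial particle. By~\eqref{e:mean}, the diagonal pairs contribute $\int\chi^2+\int2ze^{-z}g(z)^2\rmd z$. Any other pair separates at a branching event, at some time $t\le T$ and position $z>0$, of a particle whose ancestral path has not hit $0$. These events have intensity $ze^z\rmd z\,\rmd t$. By~\eqref{e:m21}, the two children contribute independent amounts of mean $e^{-z}w_{T-t}(z)$. Counting both orders, the off-diagonal pairs contribute
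\[
\int_0^T\int_0^\infty2ze^{-z}w_{T-t}(z)^2\,\rmd z\,\rmd t\,,
\]
and~\eqref{e:var} follows.
\end{proof}

\end{document}
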